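\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\renewcommand{\paragraph}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\memdp}{\mathcal{N}}
\newcommand{\dist}{\mathit{Dist}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Wins}{\mathsf{Wins}}
\newcommand{\exampleend}{\hfill$\blacksquare$}

\title{A Short Proof that Almost-Sure Reachability in Multi-Environment MDPs Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Almost-Sure Reachability in MEMDPs}
\authorrunning{}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A multi-environment MDP (MEMDP) consists of finitely many MDPs with common states and actions, and its controller is not told which of them is running.
Van der Vegt, Jansen and Junges proved that it is PSPACE-complete to decide whether one policy reaches a target almost surely in all of these MDPs.
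The known proofs of the upper bound recurse over sets of environments and solve an auxiliary stochastic model for each set.
We give a proof that needs no auxiliary model and no solver.
The algorithm is a one-line recursion over paths, and its analysis uses only the definition of a policy.
A condensed version of the original hardness reduction completes the theorem and also yields the exponential lower bound on memory.
\end{abstract}

\section{Introduction}
A policy for a Markov decision process (MDP) is computed for one transition function, and its guarantees may fail under another.
Multi-environment MDPs (MEMDPs)~\cite{RS14} describe the situation where finitely many transition functions, the \emph{environments}, are candidates.
One of them governs the entire run.
The agent sees the states, but learns about the environment only from the transitions that occur.
A hidden code and a map with an unknown obstacle are typical examples.

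The basic qualitative question about this model is the following:
\begin{center}
\emph{Does a single policy reach the target with probability one,\\ whichever environment is the true one?}
\end{center}
Van der Vegt, Jansen and Junges~\cite{VJJ23} showed that this question is PSPACE-complete.
We give a short, elementary proof of their theorem.

\paragraph{Our approach.}
A \emph{belief} records the current state and the environments that have not been ruled out.
A \emph{plan} for an environment is a single path to the target that is possible in that environment.
Following a plan may fail, in which case the agent needs new plans from wherever it has landed.
We show that a belief is winning exactly if such plans never run out.
To test this, we look for one plan per environment, recurse on every belief in which the agent may land, and accept a belief that is already on the call stack.
There are exponentially many beliefs, but those on the stack lie on one run, and one run meets at most $|S|\cdot|I|$ beliefs, for states $S$ and environments $I$.
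The stack therefore has polynomial size.

\medskip\noindent\textbf{Related work.}
The proof draws on three lines of research.

\paragraph{MEMDPs.}
Raskin and Sankur~\cite{RS14} solved the case of two environments in polynomial time.
The upper bound of~\cite{VJJ23} translates the MEMDP into an exponentially larger partially observable MDP (POMDP), cuts it into one fragment per set of environments, and solves the fragments recursively with a polynomial-time algorithm for belief-observation POMDPs.
Suilen, van der Vegt and Junges~\cite{SVJ24} extend this scheme to Rabin objectives.

The simplest earlier proof that we know is due to Chatterjee, Doyen, Raskin and Sankur~\cite[Sect.~3]{CDRS25}, and covers parity objectives.
Specialized to reachability, it has three stages.
First, each transition that rules out an environment is redirected to a winning or a losing sink, according to a recursive call with fewer environments, and this must preserve the winning states.
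Second, winning in the resulting model is characterized by means of memoryless almost-sure policies of the individual MDPs, which are played in turn.
Third, a fixed-point loop alternates MDP algorithms for the objective and for safety, and an invariant shows that it discards only losing states.
We keep their idea of letting the environments take turns, but apply it to single paths in the unmodified MEMDP.
This removes the model transformation, the induction over environments, the fixed-point loop, and all results and algorithms for MDPs.
Transitions that rule out an environment need no separate treatment.

\paragraph{POMDPs.}
Belief supports are the standard tool for almost-sure reachability in POMDPs, where the problem is EXPTIME-complete~\cite{CDH10}.
Our Lemma~\ref{lem:closed} is a path-by-path form of the usual fixed-point characterization, and we prove it from scratch.
That the set of possible environments can only shrink is the structural fact behind~\cite{VJJ23,SVJ24,CDRS25} as well.
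Bonet~\cite{Bon09} uses polynomial bounds on paths of beliefs to obtain upper bounds for deterministic POMDPs.
Proving hardness by hiding a clause from the agent goes back to Papadimitriou and Tsitsiklis~\cite{PT87}.

\paragraph{Planning and local model checking.}
Finding one path to the goal and then planning again from its unintended outcomes is a known method in strong cyclic planning~\cite{KNRG08}.
Verifying a greatest fixed point by accepting at a repetition is the principle of local model checking~\cite{SW91,Win91}.
Our recursion combines these two ideas.

\medskip\noindent\textbf{Contributions.}
Our contribution is the proof of PSPACE membership, which consists of Lemmas~\ref{lem:short}--\ref{lem:upper}.
It covers arbitrary MEMDPs and randomized, history-dependent policies.
The hardness proof is the reduction of~\cite{VJJ23} in condensed form.
We observe that it also gives their memory lower bound, for which they use a separate construction.
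The only external result that we use is the PSPACE-hardness of quantified Boolean formulas.

\section{Problem Statement}
We first fix the model and the problem.
Let $\dist(X)$ be the set of probability distributions on a finite set $X$, and let $[n]=\{1,\dots,n\}$.

\begin{definition}[MEMDP]
A \emph{MEMDP} $\memdp=\tuple{S,A,\iota,\{p_i\}_{i\in I}}$ has finite nonempty sets $S$ of states, $A$ of actions and $I$ of environments, an initial distribution $\iota\in\dist(S)$, and a transition function $p_i\colon S\times A\to\dist(S)$ for each $i\in I$.
\end{definition}
A \emph{history} is a word $h=s_0a_0s_1\dots s_m\in(SA)^*S$.
A \emph{policy} $\sigma$ maps histories to $\dist(A)$.
When $\sigma$ is run from $s_0$ in environment $i$, the run begins with $h$ with probability
\[
  \prod_{k<m}\sigma(s_0a_0\dots s_k)(a_k)\;\cdot\;\prod_{k<m}p_i(s_k,a_k)(s_{k+1}).
\]
We say that $h$ is \emph{allowed by $\sigma$} if the first product is positive, and \emph{possible in $i$} if the second is.
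For $T\subseteq S$, we write $\Pr_i(s\to T\mid\sigma)$ for the probability that the run from $s$ visits $T$.

\begin{definition}[Almost-Sure Reachability]
A policy $\sigma$ is \emph{winning} for a target set $T\subseteq S$ if $\Pr_i(s\to T\mid\sigma)=1$ for all $i\in I$ and all $s$ with $\iota(s)>0$.
\end{definition}

\begin{example}\label{ex:running}
Take an initial state $s$, an absorbing target $t$, actions $\alpha_1,\alpha_2$, and $I=\{1,2\}$.
In environment $i$, action $\alpha_i$ leads from $s$ to $t$ or back to $s$, each with probability $1/2$, while the other action stays in $s$.
The agent cannot rule out either environment before it reaches $t$.
It nevertheless wins by alternating between the two actions.
\exampleend
\end{example}

\begin{mdframed}
\textbf{Decision Problem.} The input is a MEMDP $\memdp$, given by explicit tables of rational probabilities, and a set $T\subseteq S$. Is there a winning policy?
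\end{mdframed}

\section{A Reduction to Closed Sets of Beliefs}
This section replaces winning by a condition on finite paths.
Fix $\memdp$ and $T$, and put $d=|S|\cdot|I|$.

\subsection{Beliefs and Walks}
\begin{definition}[Belief]
A \emph{belief} is a pair $\tuple{s,J}$ with $s\in S$ and $\emptyset\neq J\subseteq I$.
It is \emph{winning} if some policy $\sigma$ has $\Pr_j(s\to T\mid\sigma)=1$ for all $j\in J$.
There is a \emph{step} $\tuple{s,J}\xrightarrow{a}\tuple{s',J'}$ between two beliefs if $J'=\{j\in J\mid p_j(s,a)(s')>0\}$.
\end{definition}
A policy sees the first state of the run.
Hence $\memdp$ has a winning policy iff $\tuple{s,I}$ is winning for every $s$ with $\iota(s)>0$.

A \emph{walk} is a sequence $x_0\xrightarrow{a_0}x_1\xrightarrow{a_1}\cdots\, x_m$ of $m\geq0$ steps.
The walks from $\tuple{s,J}$ correspond to the histories from $s$ that are possible in some $j\in J$.
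The last belief of the walk lists exactly these environments $j$.

\begin{lemma}\label{lem:short}
A walk contains at most $d$ distinct beliefs.
\end{lemma}
\begin{proof}
Its sets of environments form a chain of nonempty subsets of $I$, so at most $|I|$ different sets occur.
Each occurs with at most $|S|$ states.\qed
\end{proof}

\subsection{Plans and Closed Sets}
The \emph{outcomes} of a walk $\pi=x_0\xrightarrow{a_0}\cdots\, x_m$ are the beliefs in which an agent may land when it tries to take one of its steps:
\[
  \Out(\pi)=\{y\mid x_k\xrightarrow{a_k}y\text{ for some }k<m\}.
\]

\begin{definition}[Plan, Closed Set]
An \emph{$i$-plan from $x$} is a walk from $x$, without repeated beliefs, that ends in a belief $\tuple{t,K}$ with $t\in T$ and $i\in K$.
A set $X$ of beliefs is \emph{closed} if, for every $x=\tuple{s,J}\in X$ and every $i\in J$, some $i$-plan $\pi$ from $x$ has $\Out(\pi)\subseteq X$.
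\end{definition}
By Lemma~\ref{lem:short}, a plan has fewer than $d$ steps.
If $s\in T$, then the walk with no steps is a plan, and it has no outcomes.

\begin{example}
In Example~\ref{ex:running}, let $x=\tuple{s,\{1,2\}}$ and $y_i=\tuple{t,\{i\}}$.
The step $x\xrightarrow{\alpha_i}y_i$ is an $i$-plan with outcomes $x$ and $y_i$.
Thus $\{x,y_1,y_2\}$ is closed.
\exampleend
\end{example}

\begin{lemma}\label{lem:closed}
A belief is winning iff it belongs to a closed set.
\end{lemma}
\begin{proof}
($\Rightarrow$)
We show that the set of winning beliefs is closed.
Let $\sigma$ win from $x_0=\tuple{s_0,J}$ and let $i\in J$.
Some history $s_0a_0\dots s_m$ is allowed by $\sigma$, is possible in $i$, and visits $T$ for the first time at $s_m$.
Let $\pi=x_0\xrightarrow{a_0}\cdots\,x_m$ be its walk.

Consider an outcome $x_k\xrightarrow{a_k}\tuple{s',J'}$ of $\pi$.
The history $s_0a_0\dots s_ka_ks'$ is allowed by $\sigma$ and possible in every $j\in J'$, so it has positive probability in each of them.
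Conditioned on this history, $\sigma$ therefore still visits $T$ almost surely in each $j\in J'$.
As $s_0,\dots,s_k\notin T$, the policy $h\mapsto\sigma(s_0a_0\dots s_ka_k\,h)$ wins from $\tuple{s',J'}$.
So all outcomes of $\pi$ are winning.
Deleting the cycles of $\pi$ gives an $i$-plan and adds no outcome.

\smallskip\noindent($\Leftarrow$)
Let $X$ be closed and $\tuple{s,J}\in X$.
For each belief in $X$ and each of its environments, fix a plan whose outcomes lie in $X$.
Our policy tracks the belief, starting from $\tuple{s,J}$.
Until it visits $T$, it goes through $I$ cyclically and makes one \emph{attempt} for each $i$, skipping $i$ if the current belief excludes it.
The attempt plays the actions of the fixed $i$-plan from the current belief.
It ends when the plan is complete, or as soon as a state other than the planned one is observed.
Either way it ends within $d$ steps in an outcome of the plan, so the next attempt again starts in $X$.

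Run this policy in an environment $j\in J$, and let $\eta$ be the least positive transition probability of $\memdp$.
The belief never excludes $j$, so every full pass through $I$ contains an attempt for $j$.
All transitions of a $j$-plan are possible in $j$.
Whatever happened before, this attempt thus reaches $T$ with probability at least $\eta^d$.
The probability of missing $T$ for $r$ passes is at most $(1-\eta^d)^r$, which tends to $0$.\qed
\end{proof}
The policy just constructed is deterministic.
This reproves, for reachability, the result of~\cite{CDRS25} that randomization is not needed.

\section{Computational Complexity}
We now prove the main theorem of~\cite{VJJ23}.

\begin{theorem}\label{thm:main}
Deciding whether a MEMDP has a winning policy for a given target set is PSPACE-complete.
\end{theorem}
Membership follows by applying Lemma~\ref{lem:upper} to each belief $\tuple{s,I}$ with $\iota(s)>0$.
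Hardness is Lemma~\ref{lem:lower}.
Section~\ref{sec:memory} treats the size of winning policies.

\subsection{Deciding Almost-Sure Winning in Polynomial Space}
We turn the definition of a closed set into a recursive procedure.
For a belief $x=\tuple{s,J}$ and a set $V$ of beliefs, let
\[
  \Wins(x,V)\;=\;(x\in V)\;\vee\;
  \bigwedge_{i\in J}\;\;\bigvee_{\substack{i\text{-plans }\pi\\ \text{from }x}}\;\;\bigwedge_{y\in\Out(\pi)}\Wins(y,V\cup\{x\}).
\]
A call with $x\in V$ returns true at once.
Any other call evaluates its subcalls one after another, reusing space.
Empty conjunctions are true and empty disjunctions are false.

\begin{lemma}\label{lem:upper}
$\Wins(x,\emptyset)$ terminates, uses polynomial space, and returns true iff $x$ is winning.
\end{lemma}
\begin{proof}
Consider the tree of calls.
In each call, $V$ is the set of beliefs of its proper ancestors.

\paragraph{Space.}
The belief of a call is reached from that of its parent by a walk, so the beliefs on a branch lie on one walk.
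The branch stops at the first repetition.
By Lemma~\ref{lem:short}, it has at most $d+1$ calls.
Each call stores its arguments, a few truth values, and the current $i$, $\pi$ and $y$.
It enumerates the plans by running through all sequences of fewer than $d$ action--state pairs.
So the tree is finite and the space is polynomial.

\paragraph{Winning implies true.}
By Lemma~\ref{lem:closed}, $x$ lies in a closed set $X$.
Every call on a belief in $X$ returns true, by induction from the leaves: either it returns true at once, or closedness supplies for each $i$ a plan whose subcalls are all on beliefs in $X$.

\paragraph{True implies winning.}
Say that a call is \emph{good} if it and all its ancestors return true.
Let $X$ be the set of beliefs of good calls, so $x\in X$.
Given $z\in X$, take a good call $\Wins(z,V)$ of least depth.
Its ancestors are good, so $z\notin V$ by minimality.
The call has therefore found, for each environment $i$ of $z$, an $i$-plan $\pi$ from $z$ whose subcalls all return true.
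These subcalls are good, so $\Out(\pi)\subseteq X$.
Thus $X$ is closed, and $x$ is winning by Lemma~\ref{lem:closed}.\qed
\end{proof}

\subsection{PSPACE-Hardness of Almost-Sure Winning}
As in~\cite{VJJ23}, the agent sets the existential variables of a formula, coins set the universal ones, and each environment checks one clause.

\begin{lemma}\label{lem:lower}
Deciding whether a winning policy exists is PSPACE-hard, even with two actions and no cycles other than loops at absorbing states.
\end{lemma}
\begin{proof}
It is PSPACE-hard to decide the truth of $\Psi=\exists u_1\forall v_1\dots\exists u_n\forall v_n\,\Phi(u,v)$, where $\Phi$ is a nonempty conjunction of clauses~\cite{SM73}.
Here $\Psi$ is true iff each value $a_k$ of $u_k$ can be chosen as a function of $b_1,\dots,b_{k-1}$ so that $\Phi(a,b)$ holds for all $b\in\{0,1\}^n$.

The states are the initial state $(0,0)$, the pairs $(k,b_k)\in[n]\times\{0,1\}$, and the target $t$.
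The actions are $0$ and $1$, and the environments are the clauses.
In environment $C$, playing $a_k$ in a state $(k-1,\cdot)$ with $k\in[n]$ draws a uniform bit $b_k$.
The next state is $t$ if setting $u_k=a_k$ and $v_k=b_k$ makes a literal of $C$ true, and is $(k,b_k)$ otherwise.
The states $t$ and $(n,\cdot)$ are absorbing.
This MEMDP can be built in polynomial time.

A run misses $t$ iff it begins with one of the histories
\[
  h(a,b)=(0,0)\,a_1\,(1,b_1)\dots a_n\,(n,b_n),\qquad a,b\in\{0,1\}^n,
\]
and $h(a,b)$ is possible in $C$ iff $(a,b)$ falsifies $C$.
Hence
\begin{equation}\label{eq:qbf}
  \sigma\text{ is winning}\iff\Phi(a,b)\text{ holds whenever $\sigma$ allows }h(a,b).
\end{equation}
If $\Psi$ is true, the policy that plays the witnessing functions wins by~\eqref{eq:qbf}.
Conversely, let $\sigma$ be winning, and select one action in the support of $\sigma(h)$ for each history $h$.
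Following the selected actions defines each $a_k$ as a function of $b_1,\dots,b_{k-1}$, such that $\sigma$ allows $h(a,b)$ for every $b$.
By~\eqref{eq:qbf}, $\Psi$ is true.\qed
\end{proof}
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Memory of Winning Policies}\label{sec:memory}
A \emph{finite-state controller} is a policy with a finite set of memory states, one of which is initial.
Its distribution over actions depends only on the memory state and the current state.
Its next memory state is a function of the present one and the transition just observed.
The memory bound of~\cite{VJJ23} follows by applying the reduction above to a formula that copies bits.

\begin{theorem}
For every $n\geq1$, some MEMDP with $2n$ environments and $4n+4$ states has a winning policy, but no winning finite-state controller with fewer than $2^n$ memory states.
\end{theorem}
\begin{proof}
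Use $2n+1$ pairs of quantifiers and $\Phi=\bigwedge_{k\in[n]}(u_{n+1+k}\leftrightarrow v_k)$, written as $2n$ clauses.
The quantified formula is true, so a winning policy exists.
Take any winning controller.
For each $c\in\{0,1\}^n$, pick an allowed history $g_c$ with states $(0,0),(1,c_1),\dots,(n,c_n),(n+1,0)$.
Continue it to an allowed history through $(n+2,0),\dots,(2n+1,0)$.
By~\eqref{eq:qbf}, the $n$ actions of the continuation spell $c$.
If $g_{c'}$ leads to the same memory state as $g_c$, then this continuation is also allowed after $g_{c'}$, and~\eqref{eq:qbf} gives $c'=c$.
So the $2^n$ histories $g_c$ lead to distinct memory states.\qed
\end{proof}

\section{Conclusion}
Almost-sure reachability in MEMDPs is in PSPACE because winning can be checked one path at a time and a path meets few beliefs.
Our procedure saves space only: it enumerates plans, and so may take exponential time even for a fixed number of environments, where the algorithms of~\cite{SVJ24,CDRS25} take polynomial time.
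Those algorithms also handle parity and Rabin objectives, which we have not treated.

\begin{thebibliography}{11}

\bibitem{Bon09}
B.~Bonet.
Deterministic POMDPs revisited.
In \emph{UAI}, pages 59--66, 2009.

\bibitem{CDH10}
K.~Chatterjee, L.~Doyen, and T.~A. Henzinger.
Qualitative analysis of partially-observable Markov decision processes.
In \emph{MFCS}, 2010. arXiv:0909.1645.

\bibitem{CDRS25}
K.~Chatterjee, L.~Doyen, J.-F. Raskin, and O.~Sankur.
The value problem for multiple-environment MDPs with parity objective.
In \emph{ICALP}, LIPIcs 334, article 150, 2025. arXiv:2504.15960.

\bibitem{KNRG08}
U.~Kuter, D.~Nau, E.~Reisner, and R.~P. Goldman.
Using classical planners to solve nondeterministic planning problems.
In \emph{ICAPS}, 2008.

\bibitem{PT87}
C.~H. Papadimitriou and J.~N. Tsitsiklis.
The complexity of Markov decision processes.
\emph{Mathematics of Operations Research}, 12(3):441--450, 1987.

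\bibitem{RS14}
J.-F. Raskin and O.~Sankur.
Multiple-environment Markov decision processes.
In \emph{FSTTCS}, 2014. arXiv:1405.4733.

\bibitem{SW91}
C.~Stirling and D.~Walker.
Local model checking in the modal mu-calculus.
\emph{Theoretical Computer Science}, 89(1):161--177, 1991.

\bibitem{SM73}
L.~J. Stockmeyer and A.~R. Meyer.
Word problems requiring exponential time.
In \emph{STOC}, pages 1--9, 1973.

\bibitem{SVJ24}
M.~Suilen, M.~van der Vegt, and S.~Junges.
A PSPACE algorithm for almost-sure Rabin objectives in multi-environment MDPs.
In \emph{CONCUR}, LIPIcs 311, article 40, 2024. arXiv:2407.07006.

\bibitem{VJJ23}
M.~van der Vegt, N.~Jansen, and S.~Junges.
Robust almost-sure reachability in multi-environment MDPs.
In \emph{TACAS}, 2023. arXiv:2301.11296.

\bibitem{Win91}
G.~Winskel.
A note on model checking the modal $\nu$-calculus.
\emph{Theoretical Computer Science}, 83(1):157--167, 1991.

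\end{thebibliography}
\end{document}
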